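\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\DeclareMathOperator{\divv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cv}{c_{\upsilon}}
\allowdisplaybreaks

\begin{document}

\title[Heat of mixing and cross-diffusion]{Heat of mixing prevents singularities of cross-diffusion in multicomponent fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K59, 35M33, 35B65, 35B53, 76N10, 80A17}
\keywords{Multicomponent fluids, Maxwell--Stefan diffusion, global regularity, continuation criterion, Liouville theorem}

\begin{abstract}
We study heat-conducting mixtures of any number of species with strongly coupled diffusion, assuming that mixing releases heat. We show that this effect, however weak, excludes singularities as long as density and temperature stay bounded and bounded away from zero. For the Maxwell--Stefan--Fourier system we obtain global classical solutions for large data in every dimension. For a suitable excess enthalpy, the binary frictions may be arbitrary positive functions on any compact range of temperatures; only their limits at infinite temperature are restricted. For the three-dimensional compressible Navier--Stokes--Fick--Onsager--Fourier system we prove Nash's continuation criterion, and for planar flows we prove global existence for large data. All three results rest on one Liouville theorem for ancient solutions.
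\end{abstract}

\maketitle

\section{Diffusion and heat transport in an exothermic mixture}

Let a fluid consist of $N\geq2$ species. We describe it by the total mass density $\varrho$, the velocity $v$, the temperature $T$ and the vector $y$ of mass fractions. The latter belongs to the simplex $\Sigma$ with tangent space $E$,
\[
\Sigma:=\Big\{y\in\R^N:\ y_i\geq0,\ \sum_i y_i=1\Big\},\qquad E:=\Big\{\xi\in\R^N:\ \sum_i\xi_i=0\Big\}.
\]
With $\dot w:=\partial_tw+v\cdot\nabla w$, the balance laws are
\begin{align}
\partial_t\varrho+\divv(\varrho v)&=0,\label{mass}\\
\varrho\dot v&=\divv(\mathbb S-P\,\mathbb I),\label{momentum}\\
\varrho\dot y+\divv J=\varrho\,r,\qquad \varrho\dot u+\divv J^{\rm h}&=(\mathbb S-P\,\mathbb I):\nabla v.\label{balances}
\end{align}
Here $r=r(y,T)\in E$ models chemical reactions, and the viscous stress is
\[
\mathbb S=2\eta(y,T)\,(\nabla v)_{\rm sym}+\lambda(y,T)\,\divv v\ \mathbb I .
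\]
We use the specific free energy
\[
\psi=\cv T(1-\ln T)+T\ln\varrho+T\sum_i y_i\ln y_i+H(y),\qquad \cv>0 .
\]
It describes gases of equal molar mass with an \emph{excess enthalpy} $H$. The pressure is $P=\varrho T$ and the internal energy is $u=\cv T+H(y)$. Up to a term independent of $i$, the chemical potentials are $\mu_i=T\ln y_i+\partial_iH$. We write $H'$ and $H''$ for the gradient and the Hessian of $H$ along $E$.

In the absence of thermal diffusion, the fluxes are
\[
J=-M\,\big(\nabla\ln y+T^{-1}\nabla H'(y)\big),\qquad J^{\rm h}=-\kappa(y,T)\nabla T+H'(y)\cdot J,
\]
with a symmetric, positive semi-definite matrix $M(y,T)$ whose kernel is spanned by $(1,\ldots,1)$. Setting $l:=MH'$, we recover the Fick--Onsager form used in \cite{Dru}:
\[
J=-M\nabla\frac{\mu}{T}+l\,\nabla\frac1T,\qquad J^{\rm h}=-l\cdot\nabla\frac{\mu}{T}+(\kappa T^2+l\cdot H')\nabla\frac1T .
\]
We write $J=-A(y,T)\nabla y$. The linear map $A(y,T):E\to E$ is in general neither symmetric nor triangular. The equations \eqref{balances} become
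\begin{align}
\varrho\dot y&=\divv(A\nabla y)+\varrho\,r,\label{species}\\
\cv\varrho\dot T&=\divv(\kappa\nabla T)+q+(\mathbb S-P\,\mathbb I):\nabla v-\varrho\,H'\cdot r,\qquad q:=H''\nabla y:A\nabla y.\label{heat}
\end{align}
The term $q$ is the \emph{heat of mixing}. This paper is about the consequences of its positivity.

\medskip
\paragraph{\textbf{Two boundary-value-problems.}}
The \emph{flow problem} $(P)$ consists of \eqref{mass}, \eqref{momentum}, \eqref{species}, \eqref{heat} on the torus $\Omega=\R^3/\mathbb Z^3$, with initial data $(\varrho_0,v^0,y^0,T_0)$.

The \emph{diffusion problem} $(D)$ is the usual model for a mixture at rest. One sets $\varrho=1$ and $v=0$ and drops the momentum balance. In a bounded smooth domain $\Omega\subset\R^d$, $d\geq1$, it reads
\begin{equation}\label{D}
\partial_ty=\divv(A\nabla y)+r,\qquad \cv\partial_tT=\divv(\kappa\nabla T)+q-H'\cdot r,
\end{equation}
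with initial data $(y^0,T_0)$ and the no-flux conditions $\partial_\nu y=0$, $\partial_\nu T=0$.

\medskip
\paragraph{\textbf{The Maxwell--Stefan closure.}}
The main example is defined by binary frictions $f_{ij}=f_{ji}>0$ through
\begin{equation}\label{MS}
\sum_{j\neq i}f_{ij}(y,T)\,(y_jJ^i-y_iJ^j)=-\nabla y_i-\frac{y_i}{T}\Big(\nabla\partial_iH-\sum_jy_j\nabla\partial_jH\Big),\qquad \sum_iJ^i=0 .
\end{equation}

\section{Cross-diffusion and the question of regularity}

Druet \cite{Dru} proved short-time well-posedness of the Navier--Stokes--Fick--Onsager--Fourier system for general entropy functionals, following the isothermal study \cite{BD}. Under growth conditions, he also showed that the temperature cannot blow up, and no partial density can vanish, while the full maximal-regularity norm stays bounded. This leaves open what keeps that norm bounded. Near equilibrium, global solutions go back to \cite{Gio}. For weak solutions we refer to \cite{FPT,MPZ}.

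For a single gas, Nash \cite{Nash} expected that a flow stays smooth unless density or temperature degenerate. For constant coefficients this was proved in \cite{SWZ} under a restriction on the viscosities, and in \cite{FWZ} without it. Such degeneration does occur, see \cite{GH}. Planar flows are globally regular by the theorem of Kazhikhov and Shelukhin \cite{KS}; for reacting flows with scalar Fickian diffusion see \cite{CHT}.

Mixtures pose an additional difficulty, which is already present for $v=0$. The composition solves a strongly coupled parabolic system, and bounded solutions of such systems can lose continuity \cite{SJ}. For isothermal Maxwell--Stefan diffusion one has local strong solutions \cite{Bot,HMPW}, global weak solutions \cite{JS} and partial regularity \cite{BRZ}. Bothe recently proved global regularity for additive frictions \cite{BotA}, for three species \cite{BotT}, and for the affine Darken class \cite{BotD}. These are the results closest to our first theorem. They rely on coordinates that diagonalise the diffusion matrix, and for $N\geq4$ they impose algebraic relations on the frictions. For non-isothermal Maxwell--Stefan systems, global weak solutions are constructed in \cite{HJ,GJ}. We are not aware of a published large-data regularity theorem for general frictions and $N\geq4$.

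Our starting point is that the energy balance can help. If $y$ becomes discontinuous at a point, a definite amount of mixing takes place on infinitely many dyadic scales around it. If $q\geq c|\nabla y|^2$, each of these scales raises the temperature at the point by a definite amount. A singularity of the composition must therefore be infinitely hot, and only the diffusion matrix at $T=\infty$ decides whether it can form.

Several ingredients come from elsewhere. A scalar supersolution whose source controls the gradient is the classical tool for diagonal systems with quadratic growth \cite{HW,Caf}. There it is a function of the unknown, which is why the principal part must be diagonal. Here it is an additional unknown. We derive estimates from Liouville theorems by Simon's scaling method \cite{Sim}, and we control the density by a logarithmic Gronwall argument as in \cite{BKM}. The use of viscous heating in Lemma \ref{velocity} is in the spirit of \cite{FWZ}. The estimates in Section \ref{planar} are those of \cite{KS}, adapted to the mixture. The function in Corollary \ref{MAINMS}(a) is a relative of the glued entropy of \cite{BRZ}.

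\section{Main results}

We assume that $H$ is smooth on $\Sigma$, and that $A,r,\kappa,\eta,\lambda$ are smooth on $\Sigma\times\,]0,\infty[$. Our standing assumptions are the following.
\begin{enumerate}
\item[(A1)] $\kappa>0$, $\eta>0$ and $3\lambda+2\eta\geq0$.
\item[(A2)] Mixing is exothermic: $H''\xi\cdot\xi>0$ and $H''\xi\cdot A\xi>0$ for all $\xi\in E\setminus\{0\}$.
\item[(A3)] There are smooth $a_i>0$ and $b^i$ such that $(A\xi)_i=a_i\xi_i+y_i\,b^i\cdot\xi$ for $\xi\in E$. Moreover $r_i\geq0$ where $y_i=0$, and $|r|\leq C\min\{1,T\}$.
\end{enumerate}
Condition (A3) serves to keep $y_i$ and $T$ positive. No lower bound on the size of $H$ is required. For the global results we add a condition at infinite temperature.

\begin{defin}
A continuous map $A_\infty:\Sigma\to\mathcal L(E)$ has the \emph{Liouville property} in dimension $d$ if every continuous weak solution $y:\R^d\times\,]-\infty,0]\to\Sigma$ of $\partial_ty=\divv(A_\infty(y)\nabla y)$ is constant.
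\end{defin}
\begin{enumerate}
\item[(A4)] As $T\to\infty$, we have $A(\cdot,T)\to A_\infty$ and $\kappa(\cdot,T)\to\kappa_\infty>0$ uniformly on $\Sigma$. The limit $A_\infty$ satisfies (A2) and has the Liouville property in dimension $d$.
\end{enumerate}
By Lemma \ref{examples}, the Liouville property holds if $A_\infty(y)$ is a multiple of the identity for each $y$. It also holds if $|A_\infty(y)-a\,\mathbb I|<a/\sqrt{d+1}$ on $\Sigma$, in the operator norm, for some constant $a>0$.

Let $Q_\tau:=\Omega\times\,]0,\tau[$. We collect the parabolic variables in $U:=(v,y,T)$, where $v=0$ for $(D)$, and we fix $p>d+2$, where $d=3$ for $(P)$. The data are called \emph{admissible} if $U^0\in W^{2-2/p}_p(\Omega)$, $\varrho_0\in W^{1,p}(\Omega)$, $y^0\in\Sigma$, and $\varrho_0,T_0,y^0_1,\ldots,y^0_N$ are positive on $\overline\Omega$. For $(D)$ we also require $\partial_\nu U^0=0$. A \emph{strong solution} on $[0,t^*[$ has positive $\varrho,T,y_i$ and, for all $\tau<t^*$, the mixed regularity of \cite{Dru}:
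\[
U\in W^{2,1}_p(Q_\tau),\qquad \varrho\in C([0,\tau];W^{1,p}(\Omega))\cap C^1([0,\tau];L^p(\Omega)).
\]
Admissible data generate a unique maximal strong solution, see Section \ref{local}.

\begin{theo}\label{MAIN}
Let $N\geq2$ and $d\geq1$, and assume {\rm(A1)--(A4)}. For all admissible data, the problem $(D)$ has a unique strong solution on $[0,\infty[$, and it is smooth for $t>0$. If $r=0$, it converges to a constant state as $t\to\infty$, uniformly in $\Omega$ and exponentially fast.
\end{theo}

\begin{theo}\label{NASH}
Let $N\geq2$ and assume {\rm(A1)--(A3)}. If the maximal strong solution of $(P)$ has a finite existence time $t^*$, then
\[
\sup_{Q_{t^*}}\Big(\varrho+\frac1\varrho+T+\frac1T\Big)=+\infty .
\]
\end{theo}

This criterion involves neither the composition nor the velocity, and no derivative or modulus of continuity.

\begin{theo}\label{PLANAR}
Let $N\geq2$, let $\eta$ and $\lambda$ be constant, and assume {\rm(A1)--(A3)}, and {\rm(A4)} with $d=1$. If admissible data for $(P)$ depend only on $x_1$ and $v^0_2=v^0_3=0$, then the strong solution is global.
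\end{theo}

The assumptions allow for general Maxwell--Stefan frictions.

\begin{coro}\label{MAINMS}
Let $A$ be defined by \eqref{MS} with smooth frictions $0<f_*\leq f_{ij}(y,T)\leq f^*$. Let $\chi>0$ be arbitrary, and let $H$ be one of the following functions:
\begin{enumerate}[(a)]
\item $H=\chi\sum_i(y_i+\varepsilon)\ln(y_i+\varepsilon)$, where $0<\varepsilon\leq f_*^2/(8N^2f^{*2})$;
\item $H=-\chi\sum_{i<j}y_iy_j$, provided that $(N-1)(f_*+f^*)<2(N+1)\sqrt{f_*f^*}$.
\end{enumerate}
Then $A$ and $H$ satisfy {\rm(A2)} and {\rm(A3)}. Suppose in addition that the $f_{ij}(\cdot,T)$ converge uniformly as $T\to\infty$, and that their limits either coincide or are sufficiently close to a common constant. Then $A$ satisfies {\rm(A4)} as well.
\end{coro}

For example, let $\kappa$ be constant, $r=0$, and $f_{ij}=f_0\exp(E_{ij}/T)$ with arbitrary activation energies $E_{ij}$. In $(D)$ we have $T\geq\min T_0$, so the bounds $f_*,f^*$ are needed only in that range. With $H$ as in (a), the solution is globally smooth, however small $\chi$ is. The choice (b) is the classical regular solution. For four species its condition reads $f^*/f_*<9$.

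\begin{rem}
Our bounds come from compactness and are not uniform as $\chi\to0$. We therefore do not settle the isothermal ideal problem for $N\geq4$. Nor do we treat pressure diffusion, the Soret effect, or transport coefficients depending on $\varrho$.
\end{rem}

\section{Ancient solutions}

For $z=(x,t)$ let $|z|:=\max\{|x|,|t|^{1/2}\}$. H\"older seminorms $[\,\cdot\,]_\beta$ of functions of $z$ refer to this distance. We set $C_R:=B_R\times\,]-R^2,0]$ and $C_\infty:=\R^d\times\,]-\infty,0]$, and we write $w^R(x,t):=w(Rx,R^2t)$. The mean value of $w$ over $C_R$ is $(w)_R$.

A \emph{weight} is a measurable function $\sigma=\sigma(x)$ with positive upper and lower bounds. Weights will arise as weak limits of rescaled densities, so we cannot assume them continuous. Weak solutions on $C_\infty$ satisfy $w,\nabla w\in L^2(C_R)$ for all $R$. Since weights do not depend on time, testing with functions of $w$ is justified by Steklov averaging.

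We call the coefficients \emph{uniform} along $(y,T)$ if they are bounded on the range of $(y,T)$ and if $\kappa\geq c_0$, $\eta\geq c_0$ and $H''\xi\cdot A\xi\geq c_0|\xi|^2$ there, for some $c_0>0$. The viscosities are disregarded when no velocity is present.

\subsection{Local energy inequalities and scalar equations}

Let $D^\circ v$ be the trace-free part of $(\nabla v)_{\rm sym}$. For uniform coefficients, (A1) gives the first of the inequalities
\begin{equation}\label{korn}
|D^\circ v|^2+|\mathbb S|^2\leq C\,\mathbb S:\nabla v,\qquad \int|\nabla\varphi|^2\,dx\leq2\int|D^\circ\varphi|^2\,dx .
\end{equation}
The second follows by integration by parts, for $\varphi$ periodic or of compact support.

\begin{lemma}\label{cacc}
Let $\varrho$ and $1/\varrho$ be bounded, $\partial_t\varrho+\divv(\varrho b)=0$, and let the coefficients be uniform. Suppose that
\[
\varrho(\partial_t+b\cdot\nabla)y=\divv(A\nabla y)+f,\qquad \varrho(\partial_t+b\cdot\nabla)v=\divv(\mathbb S-\pi\,\mathbb I)
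\]
in $C_{2R}$, either in the strong sense, or in the weak sense with $b=0$. Then, for all constants $\bar y\in\Sigma$ and $\bar v$,
\begin{align*}
\int_{C_R}|\nabla y|^2&\leq C\int_{C_{2R}}\Big\{\Big(\frac1{R^2}+\frac{|b|}R\Big)|y-\bar y|^2+|f|\,|y-\bar y|\Big\},\\
\int_{C_R}|\nabla v|^2&\leq C\int_{C_{2R}}\Big\{\Big(\frac1{R^2}+\frac{|b|}R\Big)|v-\bar v|^2+\pi^2\Big\}.
\end{align*}
Each inequality uses only the corresponding equation.
\end{lemma}
\begin{proof}
Let $\zeta$ be a standard cutoff which equals one on $C_R$ and vanishes near the parabolic boundary of $C_{2R}$. Test the first equation with $\zeta^2(H'(y)-H'(\bar y))$. The left-hand side becomes $\varrho\zeta^2(\partial_t+b\cdot\nabla)H(y|\bar y)$, where
\[
H(y|\bar y):=H(y)-H(\bar y)-H'(\bar y)\cdot(y-\bar y)
\]
is comparable to $|y-\bar y|^2$. The continuity equation moves the derivative to $\zeta^2$, and the term at $t=0$ has a favourable sign. The diffusion term produces $\zeta^2q\geq c_0\zeta^2|\nabla y|^2$, and Young's inequality concludes. For the second equation, test with $\zeta^2(v-\bar v)$ and use \eqref{korn} with $\varphi=\zeta(v-\bar v)$.
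\end{proof}

We need two facts from the De Giorgi--Nash--Moser theory. For $\sigma=1$ see \cite{Mos,Tru}, and for time-independent weights see \cite{PE,SC}.

\begin{lemma}\label{harnack}
Let $\Lambda^{-1}\leq\sigma(x)\leq\Lambda$. Let $\vartheta$ be continuous on $C_\infty$ with $\nabla\vartheta\in L^2_{\rm loc}$. Let $j$ be a vector field with $j\cdot\nabla\vartheta\geq\Lambda^{-1}|\nabla\vartheta|^2$ and $|j|\leq\Lambda|\nabla\vartheta|$.
\begin{enumerate}[(i)]
\item If $\vartheta\geq0$ and $\sigma\partial_t\vartheta\geq\divv j$, then for every $L\geq2$
\[
\int_{-L}^{-1/L}\int_{B_L}\vartheta\,dx\,dt\leq C(d,\Lambda,L)\,\inf_{C_{1/L}}\vartheta .
\]
\item There is $\beta_0=\beta_0(d,\Lambda)>0$ with the following property. If $\sigma\partial_t\vartheta=\divv j$ and $|\vartheta(z)|\leq C(1+|z|)^\beta$ with $\beta<\beta_0$, then $\vartheta$ is constant.
\end{enumerate}
\end{lemma}
These are statements about linear equations. Indeed, where $\nabla\vartheta\neq0$ we have $j=a\nabla\vartheta$ with the symmetric, bounded, uniformly elliptic matrix
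\[
a=\frac{j\otimes j}{j\cdot\nabla\vartheta}+\mathbb I-\frac{\nabla\vartheta\otimes\nabla\vartheta}{|\nabla\vartheta|^2}.
\]

\subsection{Linear systems with a measurable weight}

We call a constant tensor $\mathbb A$ \emph{coercive} if there are a symmetric positive definite matrix $G$ and $c>0$ such that $\int G\mathbb A\nabla\varphi:\nabla\varphi\geq c\int|\nabla\varphi|^2$ for all compactly supported $\varphi$. At any fixed state, $A$ is coercive with $G=H''$, while $\kappa$ and the viscosity tensor are coercive with $G=\mathbb I$.

Put $\delta_hw(t):=w(t)-w(t-h)$. If $\sigma\partial_tw=\divv F$ in $C_R$, then $\sigma\delta_hw=\divv\int_{t-h}^tF$. Testing with $\zeta^2(x)\,\delta_hw$ gives, for $R'<R$ and small $h$,
\begin{equation}\label{timediff}
\|\delta_hw\|^2_{L^2(C_{R'})}\leq C\,h\,\|F\|_{L^2(C_R)}\big(\|\nabla w\|_{L^2(C_R)}+\|w\|_{L^2(C_R)}\big).
\end{equation}
The constant depends on $\sigma$ only through its lower bound.

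\begin{lemma}\label{constant}
Let $\sigma$ be a weight, $\mathbb A$ a coercive constant tensor, and $\sigma\partial_tw=\divv(\mathbb A\nabla w)$ in $C_\infty$. If $\|w^R\|_{L^2(C_1)}=o(R^{3/2})$ as $R\to\infty$, then $w$ is an affine function of $x$ alone. If $\|w^R\|_{L^2(C_1)}=o(R)$, then $w$ is constant.
\end{lemma}
\begin{proof}
Consider first a solution in $C_1$ with $\|w\|_{L^2(C_1)}\leq1$. Testing with $\zeta^2Gw$ bounds $\nabla w$ on any smaller cylinder by $w$ on a larger one. Together with \eqref{timediff} this gives $\|\delta_hw\|_{L^2(C_{R'})}\leq Ch^{1/2}\|w\|_{L^2(C_R)}$ for $R'<R\leq1$. Since $\delta_hw$ is again a solution, we can iterate:
\[
\|\delta_h^kw\|_{L^2(C_{7/8})}\leq C_k\,h^{k/2}\qquad\text{for all }k .
\]
By the characterisation of Nikolskii spaces through higher differences, all derivatives $\partial_t^kw$ are bounded in $L^2(C_{3/4})$, hence also in $L^\infty(-9/16,0;L^2(B_{3/4}))$.

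At each fixed time we have the elliptic systems $\divv(\mathbb A\nabla\partial_t^kw)=\sigma\partial_t^{k+1}w$. Finitely many applications of interior $W^{2,s}$ estimates and Sobolev's embedding bound $w(t)$ and $\partial_tw(t)$ in $C^{1,1/2}(B_{1/2})$. Thus the affine function $L(x):=w(0)+\nabla w(0)x$ satisfies $|w(z)-L(x)|\leq C|z|^{3/2}$ in $C_{1/2}$. The constant depends on $\sigma$ only through its bounds.

Applied to $w^R$, this estimate yields $|w(z)-L(x)|\leq C(|z|/R)^{3/2}\|w^R\|_{L^2(C_1)}$. We let $R\to\infty$.
\end{proof}

\begin{lemma}\label{asymptotic}
Let $\sigma$ be a weight and $\mathbb A(z)$ a bounded measurable tensor. Let $\sigma\partial_tw=\divv(\mathbb A\nabla w)$ in $C_\infty$, with $|w(z)|\leq C(1+|z|)^\beta$ for some $\beta<1/2$, and
\begin{equation}\label{caccw}
\int_{C_R}|\nabla w|^2\leq\frac C{R^2}\int_{C_{2R}}|w-(w)_{2R}|^2\qquad\text{for all }R>0 .
\end{equation}
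Assume that every sequence $R_k\to\infty$ has a subsequence along which $\mathbb A^{R_k}$ converges locally in measure to a coercive constant tensor. Then $w$ is constant.
\end{lemma}
\begin{proof}
Let $\omega(R)^2:=\big(|w-(w)_R|^2\big)_R$ and suppose that $w$ is not constant. Then $R^{-1/2}\omega(R)$ is positive for large $R$ and tends to zero. Let $R_k$ maximise it over $[k,\infty[$, and set
\[
w_k:=\big(w^{R_k}-(w)_{R_k}\big)/\omega(R_k).
\]
On $C_1$, the function $w_k$ has mean zero and mean square one. For $R\geq1$, its mean quadratic oscillation on $C_R$ is at most $R^{1/2}$. Comparing the means over dyadic cylinders gives $\|w_k^R\|_{L^2(C_1)}\leq CR^{1/2}$.

By \eqref{caccw} and \eqref{timediff}, a subsequence of $w_k$ converges in every $L^2(C_R)$ to some $W$, and the gradients converge weakly. We may assume that $\sigma(R_k\,\cdot)$ converges weakly-$*$ to a weight $\bar\sigma$, and $\mathbb A^{R_k}$ in measure to a coercive constant $\bar{\mathbb A}$. Then $\bar\sigma\partial_tW=\divv(\bar{\mathbb A}\nabla W)$, and $W$ is constant by Lemma \ref{constant}. This contradicts the normalisation on $C_1$.
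\end{proof}

\subsection{A Liouville theorem for exothermic diffusion}

The next statement is the central one.

\begin{prop}\label{LIOUVILLE}
Let $\sigma$ be a weight. Let $(y,T):C_\infty\to\Sigma\times\,]0,\infty[$ be continuous, with $m:=\inf T>0$ and uniform coefficients. Suppose that, in the weak sense,
\begin{equation}\label{ancient}
\sigma\partial_ty=\divv(A(y,T)\nabla y),\qquad \cv\sigma\partial_tT-\divv(\kappa(y,T)\nabla T)\geq c_0|\nabla y|^2 .
\end{equation}
Then $y$ is constant, and $T^R\to m$ locally in measure as $R\to\infty$.
\end{prop}
\begin{proof}
The pair $(y^R,T^R)$ satisfies \eqref{ancient} with the weight $\sigma(R\,\cdot)$. The function $\vartheta:=T-m$ is a nonnegative supersolution with infimum zero. By Lemma \ref{harnack}(i), for each $L$,
\[
\int_{-L}^{-1/L}\int_{B_L}\vartheta^R\leq C(L)\inf_{C_{R/L}}\vartheta\longrightarrow0\qquad(R\to\infty).
\]
This proves the assertion on $T$.

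Let $R_k\to\infty$. Since $y$ is bounded, Lemma \ref{cacc} and \eqref{timediff} give a subsequence such that $y^{R_k}\to Y$ and $\nabla y^{R_k}\rightharpoonup\nabla Y$ in every $L^2(C_L)$. Fix $\zeta\in C_c^\infty(\R^d\times\,]-\infty,0[)$ and $\varepsilon>0$, and put
\[
\phi_k:=(1-\vartheta^{R_k}/\varepsilon)^+,\qquad \Phi(s):=\int_0^s\big((1-s'/\varepsilon)^+\big)^2ds'\in[0,\varepsilon].
\]
We test the rescaled temperature inequality with $\zeta^2\phi_k^2$ and find
\begin{align*}
c_0\int\zeta^2\phi_k^2|\nabla y^{R_k}|^2\leq{}&-\cv\int\sigma(R_kx)\,\Phi(\vartheta^{R_k})\,\partial_t\zeta^2\\
&+\int\kappa\Big\{2\zeta\phi_k^2\,\nabla\vartheta^{R_k}\cdot\nabla\zeta-\frac2\varepsilon\zeta^2\phi_k|\nabla\vartheta^{R_k}|^2\Big\}.
\end{align*}
The expression in braces is at most $\varepsilon|\nabla\zeta|^2/2$. Hence the right-hand side is at most $C(\zeta)\,\varepsilon$. Since $\phi_k\to1$ boundedly in measure, $\zeta\phi_k\nabla y^{R_k}\rightharpoonup\zeta\nabla Y$ in $L^2$. Therefore $c_0\int\zeta^2|\nabla Y|^2\leq C(\zeta)\,\varepsilon$ for every $\varepsilon$, which means that $\nabla Y=0$.

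The matrices $A(y^{R_k},T^{R_k})$ converge boundedly in measure to $A(Y,m)$, so the fluxes converge weakly to zero. The first equation in \eqref{ancient} then gives $\bar\sigma\partial_tY=0$ for a weight $\bar\sigma$, and $Y$ is constant. Thus $A(y,T)$ satisfies the hypothesis of Lemma \ref{asymptotic}. The inequality \eqref{caccw} holds by Lemma \ref{cacc}, and we conclude that $y$ is constant.
\end{proof}

\section{A H\"older estimate for the parabolic variables}

\begin{prop}\label{HOELDER}
Consider a strong solution on $[0,t^*[$ such that $\varrho$, $1/\varrho$ and $1/T$ are bounded. Assume one of the following:
\begin{enumerate}[(I)]
\item it solves $(D)$, {\rm(A4)} holds, and $t^*\leq\infty$;
\item it solves $(P)$, $t^*<\infty$, $T$ is bounded, and $v\in L^4(0,t^*;L^{12}(\Omega))$;
\item it is a planar solution of $(P)$ under the assumptions of Theorem \ref{PLANAR}, $t^*<\infty$, $T\in L^6(Q_{t^*})$, $[v]_{1/2}<\infty$ on $Q_{t^*}$, and $\varrho\in L^\infty(0,t^*;W^{1,2}(\Omega))$.
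\end{enumerate}
Then $U$ is bounded and uniformly H\"older continuous on $Q_{t^*}$.
\end{prop}

\begin{proof}
In all three situations the coefficients are uniform, and conservation of energy bounds $U$ in $L^\infty(0,t^*;L^1(\Omega))$. Let $\Lambda$ bound $\cv\varrho$, $\kappa$ and their reciprocals, and fix $0<\beta<\min\{\beta_0(d,\Lambda),1/6\}$. The seminorm $K(\tau):=[U]_{\beta,Q_\tau}$ is finite for $\tau<t^*$. Averaging over small balls gives
\begin{equation}\label{supbound}
\|U\|_{L^\infty(Q_\tau)}\leq K(\tau)\,s^\beta+Cs^{-d}\qquad\text{for all small }s>0 .
\end{equation}
It thus suffices to bound $K$. Suppose that $K_n:=K(\tau_n)\to\infty$.

\medskip
\emph{Step 1. Rescaling.} Choose $z_n=(x_n,t_n)$ and $z_n'=(x_n',t_n')$ in $Q_{\tau_n}$ with $t_n'\leq t_n$ and
\[
|U(z_n)-U(z_n')|\geq\tfrac12\,\delta_n,\qquad\text{where }\ \ell_n:=|z_n-z_n'|,\quad \delta_n:=K_n\ell_n^\beta .
\]
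Since $K(t_n)\geq K_n/2$, we have $t_n\to t^*$. By \eqref{supbound}, $\ell_n\to0$. Define
\[
(\varrho_n,U_n)(x,t):=(\varrho,U)(x_n+\ell_nx,\,t_n+\ell_n^2t),\qquad \tilde U_n:=\frac{U_n-U_n(0)}{\delta_n}\qquad(t\leq0).
\]
Assume for the moment that the rescaled domains exhaust $C_\infty$. This is always so on the torus. Since $[\tilde U_n]_\beta\leq1$, a subsequence converges locally uniformly to some $\tilde U=(\tilde v,\tilde y,\tilde T)$ with $|\tilde U(z)|\leq|z|^\beta$. The choice of $z_n'$ ensures that $\tilde U\not\equiv0$. We shall prove that $\tilde U\equiv0$.

The rescaled functions satisfy the equations of Lemma \ref{cacc} with
\[
b_n:=\ell_nv_n,\qquad f_n:=\ell_n^2\varrho_n\,r(y_n,T_n),\qquad \pi_n:=\ell_n\varrho_nT_n,
\]
where we put $\pi_n:=0$ in (I). Moreover,
\begin{equation}\label{heatn}
\begin{gathered}
\cv\varrho_n(\partial_t+b_n\cdot\nabla)T_n=\divv(\kappa_n\nabla T_n)+g_n,\\
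g_n:=q_n+\mathbb S_n:\nabla v_n-\pi_n\divv v_n-H'(y_n)\cdot f_n .
\end{gathered}
\end{equation}
The bounds on $v$ in $L^4(L^{12})$ and on $T$ in $L^6$ imply, on each $C_R$,
\begin{equation}\label{small}
\|b_n\|_{L^1}\leq C\ell_n^{1/4},\qquad \|\pi_n\|_{L^2}\leq C\ell_n^{1/6},\qquad \|f_n\|_{L^\infty}\leq C\ell_n^2 .
\end{equation}
These quantities tend to zero, and they are $o(\delta_n)$ because $\beta<1/6$.

In particular, a subsequence of $\varrho_n$ converges weakly-$*$ to a function $\sigma$ with $\partial_t\sigma=0$, that is, to a weight. In the sense of distributions,
\[
\varrho_n(\partial_t+b_n\cdot\nabla)\tilde U_n=\partial_t(\varrho_n\tilde U_n)+\divv(\varrho_n\tilde U_n\otimes b_n)\longrightarrow\sigma\partial_t\tilde U .
\]
Lemma \ref{cacc}, with $\bar y=y_n(0)$ and $\bar v=v_n(0)$, gives
\begin{equation}\label{gradients}
\limsup_{n\to\infty}\int_{C_R}|\nabla\tilde w_n|^2\leq\frac C{R^2}\int_{C_{2R}}|\tilde w|^2\qquad\text{for }w=y\text{ and }w=v .
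\end{equation}
We also note that
\begin{equation}\label{source}
\|g_n\|_{L^1(C_R)}\leq C\big(\|\nabla y_n\|^2_{L^2(C_R)}+\|\nabla v_n\|^2_{L^2(C_R)}+\ell_n^{1/3}\big).
\end{equation}
In (I) and (III) we have $[\tilde v_n]_\beta\leq C/K_n$, so that $\tilde v=0$. In these two situations $\varrho$ is also uniformly H\"older continuous in $x$, so that $\sigma$ is constant.

\medskip
\emph{Step 2. If $g_n/\delta_n\to0$ in every $L^1(C_R)$, then $\tilde T=0$.} Divide \eqref{heatn} by $\delta_n$ and test with $\zeta^2\tilde T_n$. This bounds $\nabla\tilde T_n$ in every $L^2(C_R)$; for this bound it is enough that $g_n/\delta_n$ be bounded in $L^1$. Let $j$ be a weak limit of $\kappa_n\nabla\tilde T_n$. Then $\cv\sigma\partial_t\tilde T=\divv j$.

For a test function $\varphi$, we test the equation of $\tilde T_n$ with $\varphi\tilde T_n$ and the limit equation with $\varphi\tilde T$. This gives
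\[
\lim_{n\to\infty}\int\varphi\,\kappa_n|\nabla\tilde T_n|^2=\int\Big(\frac{\cv}2\sigma\tilde T^2\partial_t\varphi-\tilde T\,j\cdot\nabla\varphi\Big)=\int\varphi\,j\cdot\nabla\tilde T .
\]
By lower semicontinuity, $|\nabla\tilde T|^2\leq\Lambda\,j\cdot\nabla\tilde T$ and $|j|^2\leq\Lambda\,j\cdot\nabla\tilde T$. Lemma \ref{harnack}(ii) shows that $\tilde T$ is constant, hence zero.

\medskip
We may assume that $y_n(0)$ converges, and that $\delta_n$ and $T_n(0)$ converge in $[0,\infty]$. There are three cases.

\medskip
\emph{Step 3. The case $\delta_n\to0$.} The coefficients converge locally uniformly to coercive constants; if $T_n(0)\to\infty$, this follows from (A4). Hence $\tilde y$ and $\tilde v$ solve systems of the type considered in Lemma \ref{constant}, and they vanish. By \eqref{gradients} and \eqref{source}, $\|g_n\|_{L^1(C_R)}\leq C(\delta_n^2+\ell_n^{1/3})=o(\delta_n)$. Step 2 gives $\tilde T=0$.

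\medskip
\emph{Step 4. The case $\delta_n\to\delta\in\,]0,\infty[$.} Now $y_n$ converges locally uniformly to a map $y_\infty$ with values in $\Sigma$.

If $T_n(0)\to\infty$, we are in (I) or (III), and $T_n\to\infty$ locally uniformly. Thus
\[
\sigma\partial_ty_\infty=\divv(A_\infty(y_\infty)\nabla y_\infty)
\]
with constant $\sigma$. In (III), $y_\infty$ depends only on $(x_1,t)$. By (A4), $y_\infty$ is constant.

Otherwise $T_n\to T_\infty$ locally uniformly. By \eqref{gradients} and \eqref{source}, $g_n$ is locally bounded in $L^1$. As noted in Step 2, $\nabla T_n$ is then locally bounded in $L^2$. Since $q_n\geq c_0|\nabla y_n|^2$ and $\mathbb S_n:\nabla v_n\geq0$, it follows from \eqref{small} that $(y_\infty,T_\infty)$ satisfies \eqref{ancient}. By Proposition \ref{LIOUVILLE}, $y_\infty$ is constant and $T_\infty^R$ tends to a constant in measure. In (II), $\tilde v$ solves $\sigma\partial_t\tilde v=\divv\mathbb S(y_\infty,T_\infty,\nabla\tilde v)$. Lemmas \ref{cacc} and \ref{asymptotic} show that $\tilde v=0$.

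In both subcases $\tilde y=0$ and $\tilde v=0$. Then \eqref{gradients} and \eqref{source} give $g_n\to0$ in $L^1(C_R)$, and Step 2 gives $\tilde T=0$.

\medskip
\emph{Step 5. The case $\delta_n\to\infty$.} Since $y$ is bounded, $\tilde y=0$.

In (I) and (III), $v$ is bounded too. By Lemma \ref{cacc} and \eqref{source}, $g_n$ is bounded in $L^1(C_R)$, and Step 2 applies.

In (II), $T$ is bounded, so $\tilde T=0$. We test \eqref{heatn} with $\zeta^2e^{-T_n}$ and obtain
\[
\int\zeta^2e^{-T_n}\big(\kappa_n|\nabla T_n|^2+g_n\big)=2\int\zeta e^{-T_n}\kappa_n\nabla T_n\cdot\nabla\zeta-\cv\int\varrho_n\zeta^2(\partial_t+b_n\cdot\nabla)e^{-T_n}.
\]
The last integral is bounded, by the continuity equation and \eqref{small}. The first term on the right is absorbed by Young's inequality. Therefore
\[
\int_{C_R}\mathbb S_n:\nabla v_n\leq C\big(1+\|\pi_n\|_{L^2(C_{2R})}\|\nabla v_n\|_{L^2(C_{2R})}\big)=o(\delta_n^2).
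\]
By \eqref{korn}, $D^\circ\tilde v=0$ and $\mathbb S_n/\delta_n\to0$. Consequently $\sigma\partial_t\tilde v=0=\divv D^\circ\tilde v$, and Lemma \ref{constant} gives $\tilde v=0$.

\medskip
\emph{Step 6. Boundary points in {\rm(I)}.} It remains to consider the case that $\operatorname{dist}(x_n,\partial\Omega)/\ell_n$ is bounded. Along a subsequence, the rescaled domains then converge locally in $C^1$ to a half-space. We extend $\tilde U_n$ with bounded H\"older seminorm in order to extract the limit, and we restrict all integrals to the rescaled domains.

Because of the no-flux conditions, none of the test functions above needs to vanish on the lateral boundary. Thus \eqref{gradients} and \eqref{source} remain valid, and the limit equations and inequalities hold in the half-space for test functions that reach its boundary. The coefficients $A$ and $\kappa$ do not act on the spatial index. Hence even reflection of the unknowns, with the corresponding reflection of $j$, yields the same relations in $C_\infty$. Steps 2 to 5 apply to the reflected limits.

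In every case $\tilde U\equiv0$, which is the desired contradiction.
\end{proof}

\section{Proof of the existence and continuation theorems}

\subsection{Local solutions and positivity}\label{local}

By (A2), the spectrum of $A$ lies in the open right half-plane. The principal part of the system for $U$ is therefore block diagonal and normally elliptic. It has maximal $L^p$-regularity whenever its coefficients are uniformly continuous, on the torus as well as for the Neumann problem of $(D)$, see \cite{DHP}.

For $(D)$, local existence, uniqueness and smoothness for $t>0$ follow from the theory of quasilinear parabolic systems \cite{Ama}. For $(P)$, local existence and uniqueness follow from the standard iteration of \cite{Sol} and \cite[Section 5]{Dru}, here without boundary terms. One solves the continuity equation for a given velocity, and then the linear parabolic system with the resulting density.

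In both problems, the solution can be restarted at a finite time $t^*$ if
\begin{equation}\label{restart}
U\in W^{2,1}_p(Q_{t^*}),\qquad \varrho\in L^\infty(0,t^*;W^{1,p}(\Omega)),\qquad \inf_{Q_{t^*}}\min\{\varrho,T\}>0,
\end{equation}
and if the $y_i$ have positive lower bounds. The last condition is redundant.

\begin{lemma}\label{positive}
If $t^*<\infty$ and \eqref{restart} holds, then $\inf_{Q_{t^*}}y_i>0$ for all $i$. Hence $t^*$ is not maximal.
\end{lemma}
\begin{proof}
Let $w:=-\ln y_i$ and $V:=\sum_jb^i_j\nabla y_j$. Since $p>d+2$, the field $V$ is bounded and $\divv V\in L^p(Q_{t^*})$. By (A3) we have $r_i\geq-Cy_i$, and
\[
\varrho\dot w-\divv(a_i\nabla w)=-a_i|\nabla w|^2+V\cdot\nabla w-\divv V-\varrho\,\frac{r_i}{y_i}\leq C+|\divv V| .
\]
The linear problem with the right-hand side $C+|\divv V|$, and with the initial and boundary data of $w$, has a solution in $W^{2,1}_p(Q_{t^*})\subset L^\infty(Q_{t^*})$. By comparison, $w$ is bounded above.
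\end{proof}

\subsection{The diffusion problem}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Suppose that $t^*<\infty$. Since $\cv\partial_tT-\divv(\kappa\nabla T)\geq-CT$, the temperature has a positive lower bound. By Proposition \ref{HOELDER}(I), $U$ is bounded and H\"older continuous on $Q_{t^*}$. Written in non-divergence form, \eqref{D} has uniformly continuous coefficients and a right-hand side of size $C(1+|\nabla U|^2)$. Thus
\[
\|U\|_{W^{2,1}_p(Q_\tau)}\leq C\big(1+\|\,|\nabla U|^2\|_{L^p(Q_\tau)}\big),
\]
with $C$ independent of $\tau<t^*$.

Let $U_s$ be a spatial mollification of an extension of $U$, so that $\|U-U_s\|_{L^\infty}\leq Cs^\beta$ and $\|U_s(t)\|_{C^2}\leq C(s)$. We apply the Gagliardo--Nirenberg inequality $\|\nabla w\|_{L^{2p}}^2\leq C\|w\|_{L^\infty}\|w\|_{W^{2,p}}$ to $w=U-U_s$ and obtain
\[
\|\,|\nabla U(t)|^2\|_{L^p(\Omega)}\leq Cs^\beta\|U(t)\|_{W^{2,p}(\Omega)}+C(s).
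\]
For small $s$ the first term can be absorbed. So \eqref{restart} holds, contrary to Lemma \ref{positive}.

Now let $r=0$. Then $T\geq\min T_0$, and Proposition \ref{HOELDER} applies with $t^*=\infty$. The mean values $\bar y$ of $y$ and $\bar u$ of $u=\cv T+H(y)$ are conserved. The energy flux equals $-(\kappa/\cv)\nabla u+O(|\nabla y|)$, so that
\[
\frac d{dt}\int_\Omega H(y|\bar y)\leq-c\int_\Omega|\nabla y|^2,\qquad \frac d{dt}\int_\Omega|u-\bar u|^2\leq-c\int_\Omega|\nabla u|^2+C\int_\Omega|\nabla y|^2 .
\]
A linear combination and Poincar\'e's inequality give exponential decay in $L^2(\Omega)$. Interpolation with the uniform H\"older bound gives it in $L^\infty(\Omega)$.
\end{proof}

\subsection{The hyperbolic variable}

For $(P)$, Proposition \ref{HOELDER} gives no continuity of $\varrho$. We recover it from the linear estimates of Appendix \ref{applin}.

\begin{prop}\label{continue}
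Consider a strong solution of $(P)$ on $[0,t^*[$ with $t^*<\infty$. Suppose that $\varrho$, $1/\varrho$, $1/T$ and $U$ are bounded, and that $[U]_\beta<\infty$ on $Q_{t^*}$ for some $\beta\in\,]0,1[$. Then $t^*$ is not maximal.
\end{prop}
\begin{proof}
Fix $0<\alpha<\min\{\beta,\,1-5/p,\,1/2\}$ and let $Y(t):=e+\sup_{s\leq t}[\ln\varrho(s)]_{C^\alpha(\Omega)}$. Lemma \ref{schauder}, applied to \eqref{momentum} with $F=-\varrho T\,\mathbb I$, gives
\[
[\nabla v(t)]_{C^\alpha(\Omega)}\leq CY(t),\qquad \|\nabla v(t)\|_{L^\infty(\Omega)}\leq C\ln Y(t).
\]
Along particle paths, $(\ln\varrho)^{\textstyle\cdot}=-\divv v$. Comparing two paths, we get
\[
Y(t)\leq Y(0)+C\int_0^t\big(\|\nabla v\|_{L^\infty}Y+[\nabla v]_{C^\alpha}\big)\,ds\leq Y(0)+C\int_0^tY\ln Y\,ds .
\]
Hence $Y$ and $\nabla v$ are bounded, and $\varrho$ is uniformly continuous on $Q_{t^*}$. Lemma \ref{schauder} with $F=0$, applied first to \eqref{species} and then to \eqref{heat}, shows that $\nabla y$ and $\nabla T$ are bounded.

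In non-divergence form, the system for $U$ now has uniformly continuous coefficients and a right-hand side of size $C(1+|\nabla\varrho|)$. Maximal regularity and the differentiated continuity equation yield
\[
\|U\|_{W^{2,1}_p(Q_\tau)}\leq C\big(1+\|\nabla\varrho\|_{L^p(Q_\tau)}\big),\qquad \|\nabla\varrho(\tau)\|_{L^p(\Omega)}\leq C\big(1+\|\nabla^2v\|_{L^p(Q_\tau)}\big).
\]
Gronwall's lemma gives \eqref{restart}, and Lemma \ref{positive} concludes the proof.
\end{proof}

\subsection{Nash's criterion}

\begin{lemma}\label{velocity}
If $t^*<\infty$ and $\varrho$, $1/\varrho$, $T$, $1/T$ are bounded for a strong solution of $(P)$, then $v\in L^4(0,t^*;L^{12}(\Omega))$.
\end{lemma}
\begin{proof}
We test \eqref{momentum} with $v$, \eqref{species} with $H'(y)$, and then \eqref{heat} with $T$. This shows that $v\in L^\infty(0,t^*;L^2(\Omega))$ and $\nabla U\in L^2(Q_{t^*})$.

Next we multiply \eqref{heat} by $|v|^2/2$ and \eqref{momentum} by $\cv Tv$, and add:
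\begin{align*}
\int_{Q_\tau}\frac{|v|^2}2(\mathbb S:\nabla v+q)={}&\Big[\frac{\cv}2\int_\Omega\varrho T|v|^2\Big]_0^\tau+\int_{Q_\tau}\frac{|v|^2}2\big(P\divv v+\varrho H'\cdot r\big)\\
&+\int_{Q_\tau}\Big(\frac\kappa2\nabla T\cdot\nabla|v|^2+\cv(\mathbb S-P\,\mathbb I):\nabla(Tv)\Big).
\end{align*}
With $I:=\int_{Q_\tau}|v|^2|\nabla v|^2$, the right-hand side is at most $C(1+I^{1/2})$. By \eqref{korn} and Lemma \ref{weighted}, the left-hand side is at least $cI$. Thus $|v|^2\in L^2(0,t^*;W^{1,2}(\Omega))$, and Sobolev's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NASH}]
If the supremum were finite, then Lemma \ref{velocity}, Proposition \ref{HOELDER}(II) and Proposition \ref{continue} would show that $t^*$ is not maximal.
\end{proof}

\subsection{Planar flows}\label{planar}

\begin{proof}[Proof of Theorem \ref{PLANAR}]
By uniqueness the solution stays planar. Suppose that $t^*<\infty$. In view of Proposition \ref{continue}, it suffices to verify the hypotheses of Proposition \ref{HOELDER}(III).

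Let $\xi$ be the periodic Lagrangian mass coordinate. We write $v$ for $v_1$, and we set $\mathcal V:=1/\varrho$, $\bar\eta:=2\eta+\lambda>0$ and $s:=(\bar\eta v_\xi-T)/\mathcal V$. The equations are
\begin{gather*}
\mathcal V_t=v_\xi,\qquad v_t=s_\xi,\qquad y_t=(Ay_\xi/\mathcal V)_\xi+r,\\
\cv T_t=(\kappa T_\xi/\mathcal V)_\xi+sv_\xi+H''y_\xi\cdot Ay_\xi/\mathcal V-H'\cdot r .
\end{gather*}
Integrals without limits are taken over one period in $\xi$. We have $\int\mathcal V=1$, the mean $\bar v$ of $v$ is constant, and $\int(T+v^2)\leq C$.

\emph{Bounds for the density.} Let $W$ be the primitive of $v-\bar v$ with mean zero. It is bounded, and $W_t=s-\bar s(t)$, where $\bar s$ is the mean of $s$. Since $\int\mathcal Vs=-\int T$, we get
\[
\bar s=-\int\big(T+(v-\bar v)^2\big)-\frac d{dt}\int\mathcal VW .
\]
Hence $\Gamma:=\bar\eta^{-1}\int_0^ts\,dt'$ is bounded. Solving $\bar\eta\mathcal V_t=s\mathcal V+T$ gives
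\[
\mathcal V=e^{\Gamma}\Big(\mathcal V_0+\frac1{\bar\eta}\int_0^tTe^{-\Gamma}dt'\Big),\qquad\text{so that}\qquad c\leq\mathcal V\leq C\Big(1+\int_0^t\|T\|_{L^\infty}dt'\Big).
\]
Since $sv_\xi\geq-T^2/(4\bar\eta\mathcal V)$, comparison with $\cv\theta'=-C(\theta+\theta^2)$ gives $\inf T>0$. By (A4), the coefficients are therefore uniform. Next,
\[
\frac d{dt}\int(\cv\ln T+\ln\mathcal V)\geq c\,\mathcal D(t)-C,\qquad \mathcal D:=\int\frac{T_\xi^2}{\mathcal VT^2},
\]
so $\mathcal D\in L^1(0,t^*)$ by Jensen's inequality. Estimating the oscillation of $\sqrt T$ by Cauchy--Schwarz gives $\|T\|_{L^\infty}\leq C(1+\mathcal D\|\mathcal V\|_{L^\infty})$. Gronwall's lemma now shows that $\mathcal V$ is bounded and that $\|T\|_{L^\infty}\in L^1(0,t^*)$.

\emph{Integrability of the temperature.} Testing the equation for $y$ with $H'(y)$ bounds $y_\xi$ in $L^2(L^2)$. The total energy $\mathcal E:=\cv T+H(y)+v^2/2$ satisfies
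\[
\mathcal E_t=\big(\kappa T_\xi/\mathcal V+H'\cdot Ay_\xi/\mathcal V+sv\big)_\xi .
\]
We test this equation with $\mathcal E$, and the momentum equation with $v^3$. For a large constant $k$ we obtain
\[
\frac d{dt}\int(\mathcal E^2+kv^4)+c\int(T_\xi^2+v^2v_\xi^2)\leq C\int(|y_\xi|^2+T^2v^2).
\]
Here $\int T^2v^2\leq C\|T\|_{L^\infty}(1+\int\mathcal E^2)$. By Gronwall's lemma, $T\in L^\infty(L^2)\cap L^2(W^{1,2})$, and this space embeds into $L^6(L^6)\cap L^2(L^\infty)$.

\emph{Regularity of density and velocity.} The function $X:=\bar\eta\mathcal V_\xi/\mathcal V-v$ obeys
\[
X_t=\frac{T_\xi}{\mathcal V}-\frac{T\,(X+v)}{\bar\eta\mathcal V}.
\]
Testing with $X$ bounds $\mathcal V_\xi$ in $L^\infty(L^2)$. Testing the momentum equation with $-v_{\xi\xi}$ then gives
\[
\frac d{dt}\int v_\xi^2+c\int v_{\xi\xi}^2\leq C\Big(\|v_\xi\|_{L^\infty}^2+\|T\|_{L^\infty}^2+\int T_\xi^2\Big).
\]
Since $\|v_\xi\|_{L^\infty}^2\leq2\|v_\xi\|_{L^2}\|v_{\xi\xi}\|_{L^2}$, we find $v\in L^\infty(W^{1,2})\cap L^2(W^{2,2})$ and $v_t\in L^2(L^2)$. Hence $v$ is bounded and $[v]_{1/2}<\infty$. The change of variables $(\xi,t)\mapsto(x_1,t)$ is bi-Lipschitz, so these bounds also hold in Eulerian coordinates.
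\end{proof}

\section{A constitutive model with Maxwell--Stefan diffusion}

\begin{proof}[Proof of Corollary \ref{MAINMS}]
Fix a state $(y,T)$, and with it the numbers $f_{ij}$. For $z\in\R^N$ define $B(z):E\to E$ by
\[
(B(z)J)_i:=\sum_{j\neq i}f_{ij}(z_jJ_i-z_iJ_j).
\]
This map depends linearly on $z$. If all $z_i$ are positive, then
\begin{equation}\label{friction}
\sum_i\frac{(B(z)J)_i\,\hat J_i}{z_i}=\sum_{i<j}f_{ij}z_iz_j\Big(\frac{J_i}{z_i}-\frac{J_j}{z_j}\Big)\Big(\frac{\hat J_i}{z_i}-\frac{\hat J_j}{z_j}\Big).
\end{equation}

\emph{The function (a).} Let $\mathbf 1:=(1,\ldots,1)$, $z:=y+\varepsilon\mathbf 1$ and $\Theta:=\sum_iJ_i^2/z_i$. For $\hat J=J\in E$, the right-hand side of \eqref{friction} is at least $f_*(\sum_iz_i)\Theta\geq f_*\Theta$. Moreover $|B(\mathbf 1)J|\leq Nf^*|J|$ and $|J|^2\leq2\Theta$. Since $B(y)=B(z)-\varepsilon B(\mathbf 1)$ and $z_i\geq\varepsilon$, we obtain
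\[
\sum_i\frac{(B(y)J)_iJ_i}{z_i}\geq\big(f_*-\sqrt{2\varepsilon}\,Nf^*\big)\,\Theta\geq\frac{f_*}2\,\Theta .
\]
This shows that $B(y)$ is invertible for every $y\in\Sigma$. For the function (a), it also shows that
\begin{equation}\label{HB}
H''B(y)J\cdot J>0\qquad\text{for all }J\in E\setminus\{0\}.
\end{equation}

\emph{The function (b).} Here $H''=\chi\,\mathbb I$ on $E$. By linearity in $z$, it suffices to prove \eqref{HB} with $B(e^j)$ in place of $B(y)$, where $e^j$ is a vertex of $\Sigma$. Let $X$, $a$, $a'$ be the vectors with components $\sqrt{f_{ij}}\,J_i$, $\sqrt{f_{ij}}$, $1/\sqrt{f_{ij}}$ for $i\neq j$. Then
\[
B(e^j)J\cdot J=|X|^2+(a\cdot X)(a'\cdot X)\geq\Big(1+\frac{a\cdot a'-|a||a'|}2\Big)|X|^2=\frac{N+1-|a||a'|}2\,|X|^2 .
\]
Kantorovich's inequality gives $|a||a'|\leq(N-1)(f_*+f^*)/(2\sqrt{f_*f^*})<N+1$. So \eqref{HB} holds again.

\emph{Verification of the assumptions.} With $\Pi:=\operatorname{diag}(y)-y\otimes y$, the closure \eqref{MS} means that
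\[
M=B(y)^{-1}\Pi,\qquad A=B(y)^{-1}+T^{-1}MH'' .
\]
For $y$ in the interior of $\Sigma$, apply \eqref{friction} with $z=y$, $J=M\zeta$ and $\hat J=M\hat\zeta$. Its left-hand side equals $\zeta\cdot M\hat\zeta$. Hence $M$ is symmetric and positive semi-definite, and by continuity this is true on all of $\Sigma$. With $J:=B(y)^{-1}\xi$ we conclude that $H''\xi\cdot A\xi\geq H''B(y)J\cdot J>0$ for $\xi\neq0$. This is (A2).

Next put $f_{ii}:=f_*$ and $J:=A\xi$. The $i$-th component of $B(y)J=\xi+T^{-1}\Pi H''\xi$ reads
\[
\Big(\sum_jf_{ij}y_j\Big)J_i=\xi_i+y_i\Big(\sum_jf_{ij}J_j+\frac{(H''\xi)_i-y\cdot H''\xi}T\Big).
\]
This is the structure required in (A3), with $a_i=1/\sum_jf_{ij}y_j$.

Finally, if the frictions converge as $T\to\infty$, then $A\to A_\infty=B_\infty(y)^{-1}$, where $B_\infty$ is formed with the limit frictions. By \eqref{HB}, $A_\infty$ satisfies (A2). If all limits equal $f_\infty(y)$, then $B_\infty(y)=f_\infty(y)\,\mathbb I$ on $E$. If they are close to a constant $f$, then $A_\infty$ is close to $f^{-1}\mathbb I$. In both cases Lemma \ref{examples} applies.
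\end{proof}

\appendix

\section{Estimates for linear systems with a transported density}\label{applin}

\begin{lemma}\label{schauder}
Let $\Omega$ be the torus, $t^*<\infty$ and $p>5$. Let $\varrho$ and $v$ satisfy \eqref{mass}, with $\varrho$, $1/\varrho$ and $v$ bounded on $Q_{t^*}$. Let $\mathbb A$ be $\beta$-H\"older continuous on $\overline{Q_{t^*}}$, with coercive values. Suppose that $w\in W^{2,1}_p(Q_\tau)$ for all $\tau<t^*$, that
\[
\varrho\dot w=\divv(\mathbb A\nabla w+F)+f,
\]
and that $w$, $F$ and $f$ are bounded on $Q_{t^*}$. Fix $0<\alpha<\min\{\beta,\,1-5/p,\,1/2\}$, and assume that $Z(\tau):=e+\sup_{t\leq\tau}[F(t)]_{C^\alpha(\Omega)}$ is finite for $\tau<t^*$. Then, with $C$ independent of $\tau<t^*$,
\[
[\nabla w(\tau)]_{C^\alpha(\Omega)}\leq C\,Z(\tau),\qquad \|\nabla w(\tau)\|_{L^\infty(\Omega)}\leq C\ln Z(\tau).
\]
\end{lemma}
\begin{proof}
We regard $w$ as a periodic function on $\R^3$ and extend it by $w(\cdot,0)$ for $t<0$. Letting $L$ run over the affine functions of $x$, we define
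\[
\mathcal N_\gamma(\tau):=\sup_{z\in\overline{Q_\tau},\ 0<R\leq1}R^{-\gamma}\,\inf_L\,\sup_{z+C_R}|w-L|,\qquad\gamma\in\{1,1+\alpha\}.
\]
These quantities are finite for $\tau<t^*$, by the parabolic Sobolev embedding. The slopes of best approximants on $z+C_R$ and on $z+C_{R/2}$ differ by at most $C\mathcal N_\gamma R^{\gamma-1}$. Summing over dyadic radii gives
\[
[\nabla w]_{C^\alpha}\leq C(1+\mathcal N_{1+\alpha}),\qquad \|\nabla w\|_{L^\infty}\leq C\big(1+k\,\mathcal N_1+2^{-k\alpha}\mathcal N_{1+\alpha}\big)\quad\text{for all }k\in\mathbb N .
\]
It therefore suffices to show that $\mathcal N_1\leq C$ and $\mathcal N_{1+\alpha}\leq CZ$.

Put $Z_1:=1$ and $Z_{1+\alpha}:=Z$. Suppose that $K_n:=\mathcal N_\gamma(\tau_n)\geq nZ_\gamma(\tau_n)$ for one of the two exponents. Choose $z_n=(x_n,t_n)$ and $R_n$ that realise at least half of this supremum, and let $L_n$ be a best approximant on $z_n+C_{R_n}$. Then $t_n\to t^*$, and $R_n\to0$ because $w$ is bounded. The dyadic summation gives $|\nabla L_n|\leq CK_n(1+|\ln R_n|)$. Define
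\[
W_n(x,t):=\frac{(w-L_n)(x_n+R_nx,\,t_n+R_n^2t)}{K_nR_n^\gamma}.
\]
Then $|W_n|\leq1$ on $C_1$, and $\sup_{C_1}|W_n-L|\geq1/2$ for every affine $L$. The same summation shows that $|W_n|\leq CR^\gamma(1+\ln R)$ on $C_R$ for $1\leq R\leq1/R_n$. It also shows that the oscillation of $W_n$ on $z+C_s$ is at most $C(R)\,s(1+|\ln s|)$ for $z\in C_R$ and $s\leq1$. Hence a subsequence converges locally uniformly to a function $W$ which is not affine and grows more slowly than $|z|^{3/2}$.

Denoting rescaled functions by the index $n$, we have
\[
\varrho_n(\partial_t+R_nv_n\cdot\nabla)W_n=\divv(\mathbb A_n\nabla W_n+\hat F_n)+\hat f_n,
\]
where
\begin{align*}
\hat F_n&=\frac{R_n^{1-\gamma}}{K_n}\Big((\mathbb A_n-\mathbb A(z_n))\nabla L_n+F_n(x,t)-F_n(0,t)\Big),\\
\hat f_n&=\frac{R_n^{2-\gamma}}{K_n}\big(f_n-\varrho_nv_n\cdot\nabla L_n\big).
\end{align*}
Since $\gamma-1<\beta$ and $Z_\gamma(\tau_n)/K_n\to0$, both terms tend to zero locally uniformly. Along a subsequence, $\mathbb A_n$ converges locally uniformly to a coercive constant $\bar{\mathbb A}$. Let $G$ be the associated matrix. Testing with $\zeta^2GW_n$ bounds $\nabla W_n$ in every $L^2(C_R)$.

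As in Step 1 of Proposition \ref{HOELDER}, $\varrho_n$ converges weakly-$*$ to a weight $\sigma$ along a subsequence, and $\sigma\partial_tW=\divv(\bar{\mathbb A}\nabla W)$. By Lemma \ref{constant}, $W$ is affine. This is a contradiction.
\end{proof}

\section{Two auxiliary statements}

\begin{lemma}\label{weighted}
Every periodic $v\in C^1(\R^3;\R^3)$ satisfies $\int|v|^2|\nabla v|^2\leq C\int|v|^2|D^\circ v|^2$.
\end{lemma}
\begin{proof}
We may assume that $v$ is smooth. Let $g:=|v|^2$, $D:=(\nabla v)_{\rm sym}$ and $\delta:=\divv v$. Then
\[
v\cdot\nabla v=2Dv-\tfrac12\nabla g,\qquad v\cdot\nabla g=2\,v\cdot(D^\circ v)v+\tfrac23g\delta .
\]
Two integrations by parts give
\begin{align*}
\int g\,\partial_iv_j\partial_jv_i&=\int\big(g\delta^2+\delta\,v\cdot\nabla g-\nabla g\cdot(v\cdot\nabla v)\big)\\
&=\int\Big(\tfrac12|\nabla g|^2+\tfrac{11}9g\delta^2+\tfrac23\delta\,v\cdot(D^\circ v)v-2\nabla g\cdot(D^\circ v)v\Big).
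\end{align*}
On the other hand, $|\nabla v|^2+\partial_iv_j\partial_jv_i=2|D^\circ v|^2+\frac23\delta^2$. Consequently
\[
\int\Big(g|\nabla v|^2+\tfrac12|\nabla g|^2+\tfrac59g\delta^2\Big)\leq C\int g\,|D^\circ v|\,|\nabla v|,
\]
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

The second condition in the next lemma is of Cordes--Koshelev type, see \cite{Kos}.

\begin{lemma}\label{examples}
A continuous map $A_\infty$ satisfying {\rm(A2)} has the Liouville property in dimension $d$ in each of the following cases:
\begin{enumerate}[(i)]
\item $A_\infty(y)=a(y)\,\mathbb I$;
\item $\max_\Sigma|A_\infty-a\,\mathbb I|<a/\sqrt{d+1}$ for a constant $a>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), apply Lemma \ref{harnack}(ii) to each component of $y$.

In case (ii), rescale time so that $a=1$, and let $\varepsilon:=\max_\Sigma|A_\infty-\mathbb I|$. Put $s:=1-t$, and let $\mathcal G:=(4\pi s)^{-d/2}e^{-|x|^2/4s}$. Define
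\[
\varphi:=y-\int y\,\mathcal G\,dx,\qquad V(t):=\int|\varphi|^2\mathcal G\,dx,\qquad I(t):=\int|\nabla\varphi|^2\mathcal G\,dx .
\]
By Lemma \ref{cacc}, $I$ is locally integrable, which justifies the following computations. The Gaussian Poincar\'e inequality states that $V\leq2sI$. Hence
\[
\int\Big|\nabla\varphi-\varphi\otimes\frac x{2s}\Big|^2\mathcal G\,dx=I+\frac d{2s}V\leq(d+1)I .
\]
Using the equation for $y$, we obtain, with $\gamma:=1-\varepsilon\sqrt{d+1}>0$,
\[
V'=-2I-2\int(A_\infty-\mathbb I)\nabla\varphi:\Big(\nabla\varphi-\varphi\otimes\frac x{2s}\Big)\mathcal G\,dx\leq-2\gamma I\leq-\frac\gamma sV .
\]
Thus $s^{-\gamma}V$ is nonincreasing in $t$. It tends to zero as $t\to-\infty$, because $y$ is bounded. Therefore $V=0$, so $y$ does not depend on $x$, and the equation shows that it is constant.
\end{proof}

\end{document}
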